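# Periodically driven Kondo impurity beyond the Toulouse limit: steady states and a heating transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the anisotropic Kondo model at zero temperature under fast periodic modulation of the local field and the transverse exchange. At the Toulouse point $\alpha=1/2$, where the Hamiltonian is bilinear, the steady state is known to mix zero-temperature and infinite-temperature properties. We treat every value $\alpha>0$ of the anisotropy parameter. We prove that the longitudinal spin correlations agree with those of a static Kondo model supplemented by Markovian spin flips, with a power-law error bound that is uniform in time. For $\alpha<1/2$ the bound is also uniform in the bandwidth. It follows that the Toulouse point is a transition point of the steady state. For a symmetric drive with mean field $T_K\ll\bar h\ll\Omega$, the spin is fully polarized for $\alpha<1/2$ and is at infinite temperature for $\alpha>1/2$. We also derive a nonequilibrium Shiba relation, which fixes the weight of the zero-temperature component at any $\alpha$.

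## I. Introduction

A quantum impurity in a wide conduction band can absorb energy even from a very fast drive. Inverse-frequency expansions, which suit frequencies above the bath cutoff [1], therefore do not determine its long-time state. Whether that state resembles an equilibrium state is a basic question about driven open systems.

Exact answers are available at the Toulouse point of the Kondo model. Heyl and Kehrein treated a periodically switched exchange [2], and Iwahori and Kawakami solved the problem for arbitrary periodic field and transverse exchange [3]. The latter found that the high-frequency steady state mixes zero-temperature and infinite-temperature properties. They left the extension beyond bilinear Hamiltonians open.

Away from this point, the problem has been studied by approximate and numerical methods. Kaminski, Nazarov and Glazman identified photon-assisted spin flips as the source of decoherence [4]. Later work includes Floquet renormalization groups [5–7] and tensor networks [8]. For the equivalent Ohmic spin-boson model [9], the noninteracting-blip approximation gives rate equations with sideband-weighted golden-rule rates [10,11], but no error bound. The rigorous long-time results known to us concern static problems with weak bath coupling [12], or with positive temperature and a super-Ohmic bath [13]. The Kondo problem has $\alpha$ of order one and a memory kernel $t^{-2\alpha}$, which is not even integrable for $\alpha\le1/2$.

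Here we obtain the high-frequency behavior for every $\alpha>0$, with an error bound valid at all times. First, we show that the fast harmonics of the drive can be replaced by a Lindblad dissipator, while the remaining harmonic is kept to all orders. Second, we prove that the steady state changes discontinuously at $\alpha=1/2$ in the high-frequency limit. Third, we determine the $1/t^2$ tail of its spin correlation function. The rates that appear are the familiar golden-rule ones. What is new is the controlled reduction and the steady-state results that follow from it.

Section II defines the model, Sec. III states the reduction, and Sec. IV applies it to steady states. Section V lists what remains open. The Appendices contain the proofs of the two theorems.

## II. Model and Method

We consider a spin 1/2 with longitudinal exchange $J_\parallel$, transverse exchange $J_\perp(t)$ and local field $h(t)$. Both functions have period $2\pi/\Omega$, with $h$ bounded and $J_\perp$ Lipschitz continuous. The Fermi velocity is set to one. Bosonization, followed by a unitary transformation that preserves $S^z$, gives [9]

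$$
H(t)=H_B+S^zX+\frac{J_\perp(t)}{2\pi a}(S^++S^-)-h(t)S^z . \tag{1}
$$

Here $1/a$ is the bandwidth, and $X$ is a free Bose field with vacuum correlation function

$$
L(t)=\langle X(t)X(0)\rangle=\frac{2\alpha}{(a+it)^2}. \tag{2}
$$

In the normalization of Ref. [3], $\alpha=(1-J_\parallel/2\pi)^2$. We take Eqs. (1) and (2) as the definition of the model and assume $a\Omega\le1$. The initial state $\rho_0$ is an arbitrary spin state times the bath vacuum $|0\rangle\langle0|$.

A rotation about the $z$ axis moves the whole drive into the spin-flip amplitude,

$$
\frac{J_\perp(t)}{2\pi a}\,e^{-i\int_0^th}=\sum_{n\in\mathbb Z}w_ne^{-i\nu_nt},\qquad \nu_n=\bar h+n\Omega . \tag{3}
$$

Here $\bar h$ is the mean field modulo $\Omega$, chosen so that $|\bar h|\le\Omega/2$. Our assumptions give $\sum n^2|w_n|^2<\infty$, so $\varepsilon=\sum|w_n|$ is finite. We call the ratios $w_n/\varepsilon$ the *waveform*. For $\alpha<1$ the Kondo scale is $T_K=(\varepsilon a^\alpha)^{1/(1-\alpha)}$.

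In the interaction picture of the bath, the density matrix of spin and bath obeys

$$
\dot\rho=-i[S^zX(t),\rho]+\sum_n\mathcal T_n(t)\rho,\qquad
\mathcal T_n(t)\rho=-i\big[w_ne^{-i\nu_nt}S^++\text{h.c.},\rho\big]. \tag{4}
$$

Let $\mathcal U$ be its propagator. We study the correlation functions

$$
G=\operatorname{Tr}\big[\Sigma_N\,\mathcal U(t_N,t_{N-1})\cdots\Sigma_1\,\mathcal U(t_1,t_0)\rho_0\big],\qquad 0=t_0\le t_1\le\dots\le t_N, \tag{5}
$$

where each $\Sigma_k$ is left or right multiplication by $\sigma^z=2S^z$.

Our method is to expand in spin flips only inside one short time window, keeping the evolution outside it exact. Flips inside the window act on the outside as a complex magnetic field of bounded integral, which controls the long memory of the bath. A separate argument shows that the effective dynamics forgets its past, so errors from distant windows do not accumulate.

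## III. High-Frequency Dynamics at Arbitrary Anisotropy

### A. Effective evolution

Let $F\subset\mathbb Z$ be the set of harmonics to be eliminated, and define

$$
c(t)=(1+it/a)^{-2\alpha},\qquad K(\nu)=\int_0^\infty e^{i\nu t}c(t)\,dt,\qquad k_\pm=\sum_{n\in F}|w_n|^2K(\pm\nu_n).
$$

The effective equation for spin and bath is

$$
\dot\rho=-i[S^zX(t),\rho]+\sum_{n\notin F}\mathcal T_n(t)\rho+\mathcal D\rho, \tag{6}
$$

$$
\mathcal D\rho=\sum_\pm\Big[k_\pm\big(S^\pm\rho S^\mp-S^\mp S^\pm\rho\big)+k_\pm^*\big(S^\pm\rho S^\mp-\rho S^\mp S^\pm\big)\Big]. \tag{7}
$$

This dissipator has Lindblad form. It shifts the field by $h_L=\operatorname{Im}(k_+-k_-)$ and flips the spin up and down at rates $\Gamma_\pm=2\operatorname{Re}k_\pm$. With $\Gamma_E$ denoting Euler's function, $c(t)=\Gamma_E(2\alpha)^{-1}\int_0^\infty x^{2\alpha-1}e^{-x(1+it/a)}dx$. Hence

$$
\Gamma_\pm=\frac{2\pi a}{\Gamma_E(2\alpha)}\sum_{n\in F,\ \pm\nu_n>0}|w_n|^2\,|a\nu_n|^{2\alpha-1}e^{-a|\nu_n|}. \tag{8}
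$$

We assume $\Gamma=\Gamma_++\Gamma_->0$. We write $G_{\rm eff}$ for Eq. (5) evaluated with the propagator of Eq. (6).

### B. Error bound for all times

Put $\Lambda(\ell)=\int_0^\ell(1+t/a)^{-2\alpha}dt$. We distinguish three cases.

| Case | Conditions | $F$ | $\lambda$ | $\Gamma_*$ | $y$ | $\theta$ |
|---|---|---|---|---|---|---|
| (a) | $\alpha>0$ | $\mathbb Z\setminus\{0\}$ | $\Omega/2$ | $\varepsilon^2\Lambda(1/\lambda)$ | $\Gamma_*/\lambda$ | $\frac13\min(\alpha,\frac14)$ |
| (b) | $\alpha>0,\ \bar h\ne0$ | $\mathbb Z$ | $\lvert\bar h\rvert$ | $\varepsilon^2\Lambda(1/\lambda)$ | $\Gamma_*/\lambda$ | $\frac13\min(\alpha,\frac14)$ |
| (c) | $\alpha>\frac12,\ \Omega\ge\varepsilon$ | $\mathbb Z$ | not used | $\varepsilon^2a$ | $\varepsilon a$ | $\frac14\min(2\alpha-1,1)$ |

**Theorem 1.** *In each case, for all times $t_1\le\dots\le t_N$,*

$$
|G-G_{\rm eff}|\le C E,\qquad E=\frac{\Gamma_*}{\Gamma}\,y^\theta , \tag{9}
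$$

*where $C$ depends only on $\alpha$ and $N$.*

The proof occupies Appendices A–C.

In case (a), the phase $e^{-i\bar ht}$ can be rotated away. Equation (6) is then a static Kondo model with amplitude $w_0$ and field $\bar h+h_L$, together with Markovian spin flips. For a fixed waveform and $\alpha<1$, the flip rate is of order

$$
\Gamma\sim T_K(\Omega/T_K)^{2\alpha-1}. \tag{10}
$$

For $\alpha<1/2$ we have $\Lambda(\ell)\le Ca^{2\alpha}\ell^{1-2\alpha}$, so a fixed waveform gives $E=O\big((T_K/\Omega)^{2(1-\alpha)\theta}\big)$, however large the bandwidth. For $\alpha\ge1/2$, $E$ vanishes as $\varepsilon a\to0$ if $a\Omega$ is fixed or decreases as a sufficiently small power of $\varepsilon a$. For $\alpha<1$ this covers part of the universal regime $T_K\ll\Omega\ll1/a$.

In cases (b) and (c) no coherent spin flip remains, and the populations obey a closed rate equation. Then $G_{\rm eff}$ is the correlation function of a classical two-state Markov process. At late times,

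$$
\langle\sigma^z\rangle_{\rm eff}=M\equiv\frac{\Gamma_+-\Gamma_-}{\Gamma},\qquad
\langle\sigma^z(t)\sigma^z(t')\rangle_{\rm eff}=M^2+(1-M^2)e^{-\Gamma|t-t'|}. \tag{11}
$$

In these regimes, Theorem 1 justifies the high-frequency rate equations of Ref. [10] at zero temperature, including their steady state.

## IV. Asymptotic Steady States

### A. Transition at the Toulouse point

Fix a waveform with $|w_n|=|w_{-n}|$, and suppose that $p_0=|w_0|^2/\sum|w_n|^2$ lies strictly between 0 and 1. An example is a constant $J_\perp$ with $h(t)=\bar h+A\Omega\sin\Omega t$, for which $p_0=J_0(A)^2$.

**Corollary.** *Let $0<\alpha<1$ and $0<\bar h\le\Omega/2$, and let $m_\infty$ be any accumulation point of $\langle\sigma^z(t)\rangle$ as $t\to\infty$. Then*

$$
1-m_\infty\le C\Big[(\bar h/\Omega)^{1-2\alpha}+(T_K/\bar h)^{2(1-\alpha)\theta}\Big]\qquad(\alpha<\tfrac12), \tag{12}
$$

$$
|m_\infty|\le C\Big[(\bar h/\Omega)^{2\alpha-1}+(a\Omega)^{1-2\alpha}(aT_K)^{(1-\alpha)\theta}\Big]\qquad(\alpha>\tfrac12). \tag{13}
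$$

*Here $\theta$ is that of case (b) and case (c), respectively, and $C$ depends only on $\alpha$ and the waveform. Taking $T_K\to0$, and then $a\Omega\to0$ and $\bar h/\Omega\to0$, gives*

$$
m_\infty\to\begin{cases}1,&\alpha<1/2,\\ p_0,&\alpha=1/2,\\ 0,&\alpha>1/2.\end{cases} \tag{14}
$$

*Proof.* For $\alpha<1/2$ use case (b). The term $n=0$ of Eq. (8) gives $\Gamma\ge C^{-1}\varepsilon^2a(a\bar h)^{2\alpha-1}$, while $\Gamma_-\le C\varepsilon^2a(a\Omega)^{2\alpha-1}$. This bounds $1-M=2\Gamma_-/\Gamma$. Since $\Gamma_*/\Gamma\le C$ and $y\le C(T_K/\bar h)^{2-2\alpha}$, Eq. (12) follows.

For $\alpha>1/2$, Eq. (13) is trivial if $\Omega<\varepsilon$, so use case (c). Any nonzero sideband gives $\Gamma\ge C^{-1}\varepsilon^2a(a\Omega)^{2\alpha-1}$, which bounds $E$ by the second term of Eq. (13). The term $n=0$ contributes $O((\bar h/\Omega)^{2\alpha-1})$ to $M$. The terms $\pm n$ cancel up to $O(\bar h/\Omega)$, because $|\partial_x(x^{2\alpha-1}e^{-x})|\le Cx^{2\alpha-2}$.

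For $\alpha=1/2$, case (b) has $E\to0$ as $T_K\to0$, and Eq. (8) gives $M\to p_0$ as $a\Omega\to0$. ∎

The middle line of Eq. (14) matches the exact Toulouse result [3], $\langle\sigma^z\rangle=(2p_0/\pi)\arctan(\bar h/\overline\Delta)$, when $\bar h$ greatly exceeds the level width $\overline\Delta$.

The transition arises from a competition. The static harmonic polarizes the spin at a rate proportional to $\bar h^{2\alpha-1}$, and the sidebands randomize it at a rate proportional to $\Omega^{2\alpha-1}$. Only at $\alpha=1/2$ do the two remain comparable as $\Omega/\bar h\to\infty$. Note that Eq. (13) does not require $\bar h\gg T_K$.

### B. The interacting mixture and a Shiba relation

We return to case (a), where Kondo screening and photon-assisted flips can compete. Let $\varrho=\operatorname{diag}(\Gamma_+,\Gamma_-)/\Gamma$, and let $\mathcal R\rho=\varrho\otimes\operatorname{Tr}_{\rm spin}\rho$ be the map that resets the spin. Comparing spin matrix elements gives the identity

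$$
\mathcal D\rho=\Gamma\mathcal R\rho+ih_L[S^z,\rho]-\tfrac34\Gamma\rho-\tfrac14\Gamma\sigma^z\rho\sigma^z . \tag{15}
$$

Let $\mathcal N(t,s)$ be the propagator of Eq. (6) with the term $\Gamma\mathcal R$ removed. Its generator consists of a Hamiltonian part, the scalar $-3\Gamma/4$, and a term of norm $\Gamma/4$. Therefore, in the norm induced by the trace norm,

$$
\|\mathcal N(t,s)\|\le e^{-\Gamma(t-s)/2}, \tag{16}
$$

whatever the strength of the Kondo coupling. We define

$$
m=\Gamma\int_0^\infty dt\,\operatorname{Tr}\big[\sigma^z\mathcal N(t,0)(\varrho\otimes|0\rangle\langle0|)\big],\qquad
\chi=\frac{\partial m}{\partial\bar h}\bigg|_{w_0,\,\mathcal D}. \tag{17}
$$

**Theorem 2.** *In case (a), the driven model satisfies*

$$
\langle\sigma^z(t)\rangle=m+O\big(E+e^{-\Gamma t/2}\big), \tag{18}
$$

*and, for $\Gamma t\ge1$,*

$$
\langle\sigma^z(t'+t)\sigma^z(t')\rangle=m^2-\frac{2\alpha\chi^2}{t^2}+O\big((\Gamma t)^{-3}+E+e^{-\Gamma t'/4}\big). \tag{19}
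$$

*The constants depend only on $\alpha$.*

The proof is given in Appendix D. Equation (19) has the form of the ground-state Shiba relation [14], but $\chi$ is now a susceptibility of the nonequilibrium state. The spin forgets its initial condition exponentially fast, yet it inherits an algebraic tail from the vacuum fluctuations of the bath. At $\alpha=1/2$, Eq. (19) agrees with the long-time expansion of the correlation function of Ref. [3].

The coefficient $\chi$ does not vanish identically. For $\alpha<1$, $M=\bar h+h_L=0$ and $a\Gamma\to0$, its term of second order in $w_0$ is

$$
\frac{4|w_0|^2}{\Gamma}\operatorname{Re}K'(i\Gamma/2)\simeq\frac{4|w_0|^2a^{2\alpha}}{\Gamma}\sin(\pi\alpha)\,\Gamma_E(2-2\alpha)\,(\Gamma/2)^{2\alpha-2}.
$$

For $\alpha<1/2$, the Kondo scale of $w_0$ alone can be kept comparable to $\Gamma$ as $E\to0$, by tuning $A$ toward a zero of $J_0$. Equations (17)–(19) then describe the interacting counterpart of the Toulouse mixture.

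## V. Conclusions

We have reduced the rapidly driven anisotropic Kondo model to a static model with Markovian spin flips, for every $\alpha>0$ and with an error bound uniform in time. This extends the analysis of Ref. [3] beyond bilinear Hamiltonians. At fixed waveform, the mixture found there lies on the boundary between a polarized steady state and an infinite-temperature one. At any $\alpha$, the weight of the zero-temperature component is set by Eq. (19).

Several points remain open. For $\alpha\ge1/2$ our bounds do not allow the bandwidth to be sent to infinity first. For $\alpha<1/2$ and $|\bar h|\lesssim T_K$, we have not shown that Eq. (17) tends to the ground-state magnetization as $\Gamma/T_K\to0$. We use a product initial state, and we determine the late-time correlations only up to $O(E)$, without proving convergence to an exactly periodic state. The exponents $\theta$ are not optimized.

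## Appendix A: Estimates in a time window

In the Appendices we set $a=1$. We call an evolution *admissible* if it follows Eq. (4) on some time intervals and Eq. (6) on the others. Admissible propagators and the maps $\Sigma_k$ do not increase the trace norm.

Let $I$ be a subinterval of some $[t_{k-1},t_k]$, and take an admissible evolution outside $I$. On $I$, prescribe a real path $f=(f_+,f_-)$ with $|f_\pm|\le1/2$. This means that we select one spin matrix element at the start of $I$, apply

$$
\rho\mapsto W[f_+]\,\rho\,W[f_-]^\dagger,\qquad W[g]=\mathrm T\exp\Big(-i\int_IgX\Big),
$$

and attach one spin matrix unit at the end of $I$. Denote the resulting value of Eq. (5) by $\Phi[f]$.

Let $\Phi_b[f]$ be the same quantity with $-b_+(u)S^z\rho-b_-(u)\rho S^z$ added to the generator outside $I$, where $b_\pm$ are complex. The Dyson series in $b$ gives

$$
|\Phi_b[f]|\le e^{\|b\|},\qquad\|b\|=\int(|b_+|+|b_-|)\,du. \tag{A1}
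$$

Each derivative in a direction $b'$ multiplies this bound by $\|b'\|$. Bounding a change of the influence functional by norms in this way follows an idea of Ref. [15].

Expanding the outer evolution in its bounded spin generator writes $\Phi$ as an absolutely convergent sum over paths $p$ that equal $f$ on $I$. The bath contributes the Feynman–Vernon factor $e^{-\mathcal S[p]}$ [9,16], where

$$
\mathcal S[p]=\iint_{v<u}\xi(u)\big[L(u-v)p_+(v)-L^*(u-v)p_-(v)\big]\,du\,dv,\qquad\xi=p_+-p_- . \tag{A2}
$$

Put $Q(t)=2\alpha\ln(1+it)$, so that $Q''=L$ and $c=e^{-Q}$. For a compactly supported path, two integrations by parts give

$$
\mathcal S[p]=-\iint_{v<u}d\xi(u)\big[Q(u-v)\,dp_+(v)-Q^*(u-v)\,dp_-(v)\big]-2i\alpha\int(p_+^2-p_-^2)\,du. \tag{A3}
$$

The *charge* $q=\pm1$ of a spin flip is the jump it causes in $\xi$.

**Lemma 1.** *Let $r\ge1$. Let $U'$ be an interval of length between $r$ and $4r$ whose $r$-neighborhood $U$ lies in $I$. Suppose that on $U$ the components of $f$ take values $\pm1/2$ and jump only in $U'$.*

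*(i) If there is one jump, at $s$, then $|\partial_s^k\Phi|\le C_kr^{-\alpha-k}$.*

*(ii) If there are two jumps, at $s$ and $s'$ in a fixed order and with charges $q$ and $q'$, then*

$$
\Phi=c_\sharp(|s-s'|)^{-qq'}Z(s,s'),\qquad|\partial^kZ|\le C_kr^{-\alpha(q+q')^2-k}. \tag{A4}
$$

*This holds up to and including $s=s'$, for any derivative $\partial^k$ of order $k$. Here $c_\sharp=c$ if the earlier jump is in $f_+$, and $c_\sharp=c^*$ otherwise.*

*(iii) Each additional nonoverlapping neighborhood of type (i), with parameter $r'$, multiplies these bounds by $Cr'^{-\alpha}$.*

*Proof.* Let $f^0$ be obtained from $f$ by linear interpolation across $U'$. It does not depend on the jump times. Let $p^0$ be the corresponding full path, and let a subscript $U$ denote restriction to $U$. Since $\mathcal S$ is quadratic,

$$
\mathcal S[p]-\mathcal S[p^0]=\mathcal S[f_U]-\mathcal S[f_U^0]+\int_{u\notin U}(b_+p_++b_-p_-)\,du ,
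$$

where $b_\pm$ are integrals of $f-f^0$ against $L$ or $L^*$. The difference $f-f^0$ is supported in $U'$, and $|L^{(k)}(t)|\le C_k|t|^{-2-k}$. Hence $\|\partial^kb\|\le C_kr^{-k}$, with derivatives taken in the jump times. Summing over outer paths gives

$$
\Phi[f]=\exp\Big(\mathcal S[f_U^0]-\mathcal S[f_U]-\int_{I\setminus U}(b_+f_++b_-f_-)\Big)\,\Phi_b[f^0]. \tag{A5}
$$

We evaluate $\mathcal S[f^0_U]-\mathcal S[f_U]$ with Eq. (A3).

* The last term of Eq. (A3) gives a phase independent of the jump times. Terms involving only the endpoints of $U$ cancel.
* Terms joining an endpoint to $U'$ integrate $Q(t)$ or $Q^*(t)$, with $r\le t\le5r$, against $d(f_\pm-f^0_\pm)$. These measures have total mass zero, so $Q(t)$ may be replaced by $Q(t)-Q(r)=O(1)$. The $k$th derivatives of these terms are $O(r^{-k})$.
* Inside $U'$, the term from $f^0$ is independent of the jump times. Since $\operatorname{Re}Q=\alpha\ln(1+t^2)$, its real part is $-\alpha q_{\rm tot}^2\ln r+O(1)$, where $q_{\rm tot}$ is the total charge.
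* Inside $U'$, the path $f$ contributes nothing for one jump, and the factor $c_\sharp^{-qq'}$ for two.

Together with Eq. (A1), this proves (i) and (ii). For (iii), apply Eq. (A5) again to $\Phi_b[f^0]$. The outer fields add, and each step increases $\|b\|$ by at most $C$. ∎

This smoothing of charges is a real-time version of Onsager's electrostatic argument [17].

Now expand the evolution inside $I$ in vertices $\mathcal T_n$ and $\mathcal D$. Each vertex maps a spin matrix unit to a combination of at most two matrix units. Every term is thus a product of amplitudes times some $\Phi[f]$.

**Lemma 2.** *Let $I$ have length $\ell$. The terms with $p$ vertices $\mathcal T$ and $p'$ vertices $\mathcal D$, where $p+p'\ge1$, summed and integrated in absolute value, are bounded by*

$$
C^{p+p'}\big(\varepsilon\sqrt{\ell\Lambda(\ell)}\big)^p\big(\|\mathcal D\|\ell\big)^{p'}.
$$

*Proof.* Let $r_i$ be the distance from the $i$th $\mathcal T$ vertex to the nearest other vertex or endpoint of $I$. Applying Lemma 1 with $r=r_i/4$ whenever $r_i\ge4$ gives $|\Phi|\le C^p\prod_i(1+r_i)^{-\alpha}$.

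Bound $(1+r_i)^{-\alpha}$ by the sum of $(1+d)^{-\alpha}$ over the two adjacent gaps $d$. In each of the resulting $2^p$ products, every gap carries a power $(1+d)^{-k\alpha}$ with $k\in\{0,1,2\}$, and the values of $k$ sum to $p$.

Use all gaps except the largest as integration variables. By the Cauchy–Schwarz inequality, each contributes at most $\ell(\Lambda(\ell)/\ell)^{k/2}$. The largest gap is at least $\ell/(p+p'+1)$. Since $(1+\ell)^{-2\alpha}\le\Lambda(\ell)/\ell$, its factor is at most $(p+p'+1)^{2\alpha}(\Lambda(\ell)/\ell)^{k/2}$. The sums over harmonics give $\varepsilon^p$, and the remaining choices number at most $C^{p+p'}$. ∎

## Appendix B: Elimination of the fast harmonics

In cases (a) and (b), $|\nu_n|\ge\lambda$ for $n\in F$. Splitting the integral for $K(\pm\nu_n)$ at $t=1/\lambda$ and integrating the tail by parts gives $|K|\le C\Lambda(1/\lambda)$. In case (c), $c(t)$ is integrable. Thus $\|\mathcal D\|\le C\Gamma_*$ and $\Gamma\le C\Gamma_*$ in all cases. Since $|G|,|G_{\rm eff}|\le1$, it suffices to prove Theorem 1 for small $y$.

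We choose a window scale $\delta\gg1$ and an accuracy $\eta\ll1$ as follows.

* In cases (a) and (b), put $\beta=\min(2\alpha,\frac12)$, $\kappa=y^{-1/4}$, $\delta=\kappa/\lambda$ and $\eta=y^{\beta/4}$.
* In case (c), put $\gamma=\min(\alpha,1)$, $\kappa=1$, $\delta=\varepsilon^{-4/(2\gamma+1)}$ and $\eta=\varepsilon^{(2\gamma-1)/(2\gamma+1)}$.

Let $\mu=\varepsilon\sqrt{\delta\Lambda(\delta)}$ and $\mu_1=\varepsilon\delta^{1-\alpha}\le C\mu$.

For $t\ge\ell\ge1$ we have $(1+t)^{-2\alpha}\le(1+\ell)^{-2\alpha}(2\ell/t)^\beta$, so $\Lambda(\kappa\ell)\le C\kappa^{1-\beta}\Lambda(\ell)$. In cases (a) and (b) this gives $\mu^2\le Cy\kappa^{2-\beta}$. In those cases we also have $y\ge\varepsilon^2\Lambda(1)$ and $\Gamma_*^2\le\varepsilon^2y$. In case (c), $\mu$ is comparable to $\varepsilon\delta^{1/2}=\eta$. In all cases, therefore,

$$
\Gamma_*\delta\le C\mu^2,\qquad\mu\le C\eta,\qquad\varepsilon^{1/2}\le C\eta,\qquad\Gamma_*\le C\varepsilon . \tag{B1}
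$$

**Lemma 3.** *In an admissible evolution, replacing Eq. (4) by Eq. (6) on a subinterval of $[t_{k-1},t_k]$ of length $T$ changes $G$ by at most $C\eta(1+\Gamma_*T)$.*

*Proof.* By Duhamel's formula, the change is an integral over $s$ of Eq. (5) with a marked vertex $\sum_{n\in F}\mathcal T_n(s)-\mathcal D$. Within the subinterval, the evolution is driven before $s$ and effective after $s$.

Insert a smooth partition of unity $\sum_j\varphi(s/\delta-j)=1$, with $\varphi$ supported in $[-1,1]$. For the $j$th term, expand in the window $I=[(j-3)\delta,(j+3)\delta]$. A bounded number of windows are cut by the ends of the subinterval. By Lemma 2 on the truncated windows, they contribute $O(\mu)$.

In any other window, Lemma 2 and Eq. (B1) bound all terms with $p+2p'\ge3$ by $O(\mu^3)$. There remain the single vertex $-\mathcal D$ and the terms with one or two $\mathcal T$ vertices. A vertex $\mathcal T_n(s)$ of charge $q$ carries the phase $e^{-iq\nu_ns}$. In steps 1–3 below, the integrations by parts are omitted in case (c).

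**1. One vertex.** Use Lemma 1(i) with $r=\delta$ and integrate by parts three times in $s$. The result is $O(\mu_1\kappa^{-3})$.

For two vertices, let $s'$ be the unmarked time and $\tau=|s-s'|$. Choose a smooth function $\zeta$ equal to 1 on $[0,\frac12]$ and to 0 on $[1,\infty)$. The weights $\zeta(\tau/\delta)$ and $1-\zeta(\tau/\delta)$ define near and far pairs.

**2. Far pairs.** Lemma 1(i) and (iii) give $|\partial_s^k\Phi|\le C\delta^{-\alpha-k}(1+r')^{-\alpha}$, where $r'=\min(\delta/4,\operatorname{dist}(s',\partial I))$. Moreover, $\int(1+r')^{-\alpha}ds'\le C\sqrt{\delta\Lambda(\delta)}$. One integration by parts in $s$ gives $O(\mu_1\mu/\kappa)$.

For near pairs we use Eq. (A4) with $U=I$ and $r=\delta$.

**3. Near pairs of equal charge.** Here $\Phi=c_\sharp^{-1}Z$ with $Z=O(\delta^{-4\alpha})$. At fixed $s'$, both the supremum and the total variation in $s$ of $\varphi\zeta\Phi$ are $O(\delta^{-2\alpha})$. One integration by parts gives $O(\mu_1^2/\kappa)$.

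**4. Near pairs of opposite charge, with harmonics $n\ne n'$.** At fixed $\tau$, the phase oscillates in $s$ at frequency $|n-n'|\Omega$. One integration by parts gives $O(\varepsilon^2\Lambda(\delta)/\Omega)=O(\mu^2/(\Omega\delta))$.

**5. Near pairs of opposite charge, with $n=n'$.** Since $n\in F$, the unmarked vertex must be the earlier one. The integral over $\tau$ is

$$
\int_0^\infty e^{\pm i\nu_n\tau}c_\sharp(\tau)\,\zeta(\tau/\delta)Z(s,s-\tau)\,d\tau .
$$

First replace $\zeta Z$ by $Z(s,s)$, which is $\Phi$ with both vertices acting at time $s$. If the earlier vertex multiplies by $S^\pm$ from the left, summing over the later vertex gives

$$
|w_n|^2K(\pm\nu_n)\big(S^\pm\rho S^\mp-S^\mp S^\pm\rho\big).
$$

An earlier vertex on the right gives the terms with $K^*$. The total is exactly Eq. (7), and it cancels the single vertex $-\mathcal D$.

The remainder involves $R(\tau)=c_\sharp(\tau)[\zeta(\tau/\delta)Z(s,s-\tau)-Z(s,s)]$. By Eq. (A4),

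$$
|R(\tau)|\le C(1+\tau)^{-2\alpha}\min(\tau/\delta,1),\qquad\int_0^\infty|R'|\,d\tau\le C\Lambda(\delta)/\delta .
$$

In cases (a) and (b), integration by parts in $\tau$ bounds its contribution by $O(\mu^2/\kappa)$. In case (c), the inequality $\min(x,1)\le x^{\gamma-1/2}$ bounds it by $O(\mu^2\delta^{1/2-\gamma})$.

We now add the errors of one window and divide by $\Gamma_*\delta$. In cases (a) and (b), $\Gamma_*\delta=y\kappa$, and the ratio is at most

$$
C\big(y^{-1/2}\kappa^{-3}+\kappa^{-\beta}+y^{1/2}\kappa^{2-3\beta/2}\big)=C\big(y^{1/4}+y^{\beta/4}+y^{3\beta/8}\big)\le C\eta .
$$

In case (c) it is at most

$$
C\big(\delta^{-\gamma}/\varepsilon+\delta^{1/2-\gamma}+(\Omega\delta)^{-1}+\varepsilon\delta^{1/2}\big)\le C\big(\eta+\eta^2+\varepsilon^{1/3}\big)\le C\eta .
$$

There are at most $T/\delta$ uncut windows, which completes the proof. ∎

## Appendix C: Loss of memory

The next lemma adapts Doeblin's regeneration argument for Markov chains, using Eq. (15).

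**Lemma 4.** *Suppose that an admissible evolution is effective on $[t-T,t]\subset[t_{k-1},t_k]$, where $t=t_k$. Let $\rho$ be any trace-class operator entering at $t_{k-1}$. Replacing the whole propagator from $t_{k-1}$ to $t$ by*

$$
\Gamma\int_{t-T}^{t}ds\,\mathcal N(t,s)\mathcal R \tag{C1}
$$

*changes $G$ by at most $C(e^{-\Gamma T/2}+\varepsilon^{1/2})\|\rho\|_1$.*

*Proof.* Take $\|\rho\|_1=1$, and let $\rho_s$ be the evolved operator at time $s$. Duhamel's formula gives

$$
\rho_t=\mathcal N(t,t-T)\rho_{t-T}+\Gamma\int_{t-T}^tds\,\mathcal N(t,s)\mathcal R\rho_s .
$$

The first term is bounded by Eq. (16). It remains to replace $\rho_s$ by $\rho$ in the second.

Put $\ell=\varepsilon^{-1/2}$. Times $s>t-\ell$ contribute an error $O(\Gamma\ell)=O(\varepsilon^{1/2})$, by Eq. (B1). For $s\le t-\ell$, put $g=e^{-\Gamma(t-s)/2}$ and switch off $\mathcal T_0$, if present, during $[s,s+\ell]$. This changes $\mathcal N(t,s)$ by at most $2\varepsilon\ell g$.

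Because $\mathcal R$ traces out the spin, the contribution of time $s$ to $G$ now has the form $\operatorname{Tr}(Y\rho_s)$, where $Y$ is a bounded operator on the bath alone. Fix $v\le s$. Conjugating $Y$ by $e^{ixX(v)}$ shifts each later $X(u)$ by a real number of modulus

$$
2|x\operatorname{Im}L(u-v)|\le8\alpha|x|(u-v)^{-3}.
$$

This shift is a real magnetic field. It has no effect during $[s,s+\ell]$, where the state is diagonal in $S^z$. Duhamel's formula for the later times gives

$$
\|[X(v),Y]\|\le8\alpha g\int_{s+\ell}^\infty(u-v)^{-3}du .
$$

The generators $\mathcal T_n$ and $\mathcal D$ have zero partial trace over the spin. Hence $|\partial_v\operatorname{Tr}(Y\rho_v)|\le\frac12\|[X(v),Y]\|$, and integration over $v\le s$ yields $|\operatorname{Tr}Y(\rho_s-\rho)|\le2\alpha g/\ell$.

Restoring $\mathcal T_0$ and integrating over $s$ gives a total error $O(\varepsilon\ell+1/\ell)=O(\varepsilon^{1/2})$. ∎

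*Proof of Theorem 1.* Put $T=(2/\Gamma)\ln(1/\eta)$, and treat the intervals $[t_{k-1},t_k]$ one at a time. If an interval is shorter than $T$, apply Lemma 3 to all of it. Otherwise apply Lemma 3 to its final part of length $T$. Expression (C1) does not depend on the evolution in the earlier part, so Lemma 4 lets us make that part effective too, at a cost $O(\eta)$. The total error is at most

$$
CN\eta(1+\Gamma_*T)\le CN\frac{\Gamma_*}{\Gamma}\,\eta\ln\frac1\eta\le CN\frac{\Gamma_*}{\Gamma}\,y^\theta .\qquad∎
$$

## Appendix D: Steady-state correlation function

We prove Theorem 2. Equation (16) gives $|m|\le2$ and $|\chi|\le4/\Gamma$, so we may again assume that $y$ is small. By Theorem 1 it suffices to treat the effective model. Lemma 4 with $T=t$ then gives Eq. (18), since a time translation only changes the phase of $w_0$, and a spin rotation removes that phase.

For Eq. (19), apply Lemma 4 first on $[0,t']$ with $T=t'$, and then on $[t',t'+t]$ with $T=t/2$. Within the stated errors, the correlation function becomes

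$$
\Gamma^2\int_0^{t/2}d\ell\int_0^{t'}d\ell'\,\operatorname{Tr}\Big[\sigma^z\mathcal N(t'+t,t'+t-\ell)\,\mathcal R\,\sigma^z\mathcal N(t',t'-\ell')(\varrho\otimes|0\rangle\langle0|)\Big].
$$

The spin starts afresh in each of the two segments. By Eq. (A2), the segments are coupled only through a factor $e^{-B}$, where

$$
B=\int_{t'+t-\ell}^{t'+t}du\int_{t'-\ell'}^{t'}dv\;\xi(u)\big[L(u-v)p_+(v)-L^*(u-v)p_-(v)\big].
$$

Since $u-v\ge t/2$, we have

$$
z\equiv\iint|L(u-v)|\,du\,dv\le C\min\Big(1,\frac{\ell\ell'}{t^2}\Big),\qquad L(u-v)=-\frac{2\alpha}{t^2}+O\Big(\frac{1+\ell+\ell'}{t^3}\Big).
$$

Expand $e^{-B}$. A factor $\xi$ inserts $[S^z,\cdot\,]$, which has norm at most 1. A factor $p_\pm$ inserts a multiplication by $S^z$, which has norm $1/2$. By Eq. (16), the term of order $n$ is at most $e^{-\Gamma(\ell+\ell')/2}z^n/n!$. After integration over $\ell$ and $\ell'$, all orders $n\ge2$ therefore contribute $O((\Gamma t)^{-4})$.

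In first order, replacing $L$ by $-2\alpha/t^2$ costs $O((\Gamma t)^{-3})$, since $\Gamma\le C$ by Eq. (B1). We are left with

$$
e^{-B}\ \to\ 1+\frac{2\alpha}{t^2}\Big(\int\xi(u)\,du\Big)\Big(\int\xi(v)\,dv\Big).
$$

Both terms factorize between the segments. Extending the two length integrals to infinity costs $O(e^{-\Gamma t/8}+e^{-\Gamma t'/4})$, and the first term then gives $m^2$.

An additional static field $h$ multiplies a path by $e^{ih\int\xi}$, so inserting $\int\xi$ amounts to applying $-i\partial_{\bar h}$. The second term is therefore $(2\alpha/t^2)(-i\chi)^2=-2\alpha\chi^2/t^2$. ∎
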